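\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\ii}{\mathfrak i}
\newcommand{\nh}{\widehat{\mathfrak n}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\bU}{\mathbf U}
\newcommand{\br}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Characters of $\nh$-modules and tau functions]
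{Characters of $\nh$-modules with arbitrary levels and ultradiscrete tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\n$ be the nilradical of a Borel subalgebra of a simple Lie algebra. We compute the characters of the cyclic $\n\otimes\C[t,t^{-1}]$-modules defined by relations $e_i(z)^{k_i+1}=0$ with independent $k_i$, and by an arbitrary system of integral slope conditions on the cyclic vector. The answer is a positive sum over rigged configurations, restricted by their ultradiscrete tau functions. For $\mathfrak{sl}_3$ this class contains the two families of Feigin, Feigin, Jimbo, Miwa and Mukhin. We extend their Weyl-type (bosonic) character formulas from a restricted region to all values of the parameters.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, simple roots $\al_i$ ($i\in I$) and Cartan matrix $c_{ij}=\al_j(\al_i^\vee)$. Let $\n$ be the span of the root vectors $e_\beta$, $\beta>0$, and let $\nh=\n\otimes\C[t,t^{-1}]$. We write
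$$
e_\beta[n]=e_\beta\otimes t^n,\qquad e_i=e_{\al_i},\qquad e_i(z)=\sum_{n\in\Z}e_i[n]z^{-n-1},
$$
and give $e_\beta[-n]$ the weight $\beta$ and the degree $n$. Our subject is the characters of cyclic $\nh$-modules on which $e_i(z)^{k_i+1}=0$. The basic examples are the principal subspaces of Feigin and Stoyanovsky \cite{FS}, where all the $k_i$ are determined by a single level.

For $\g=\mathfrak{sl}_3$ and two levels $k_1\le k_2$, Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM} introduced modules $U^{k_1,k_2}_{l_1,l_2,l_3}$ and $V^{k_1,k_2}_{l_1,l_2,l_3}$; the definitions are recalled in Section \ref{sec:sl3}. Their parameters run over the sets
\begin{align*}
P_U&=\{l_1\le k_1,\ l_2\le k_2,\ 0\le l_3\le\min(l_1,l_2)\},\\
P_V&=\{0\le l_2\le k_2,\ 0\le l_1\le l_3\le\min(l_1+l_2,k_1)\}.
\end{align*}
Denote the characters by $\varphi_{l_1,l_2,l_3}$ and $\psi_{l_1,l_2,l_3}$. Theorem 6.4 of \cite{FFJMM} states that, within these sets,
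\begin{align}
\varphi_{l_1,l_2,l_3}&=(\varphi_B)_{l_1,l_2,l_3}&&\text{if }\ k_1-1\le l_1+l_2-l_3\le k_2,\label{oldU}\\
\psi_{l_1,l_2,l_3}&=(\psi_B)_{l_1,l_2,l_3}&&\text{if }\ l_1+l_2-l_3\le k_2-k_1.\label{oldV}
\end{align}
Here $\varphi_B$, $\psi_B$ are the explicit bosonic series of \cite[Section 6.2]{FFJMM}. They are sums over extremal vectors, each term being a monomial divided by an infinite product.

We compute these characters with no restriction on the parameters, as a special case of a formula valid for every $\g$. Let $P^\vee\subset\h_{\mathbb R}$ be the coweight lattice, with coordinates $\xi_i=\al_i(\xi)$. To any object $u$ having a weight and a degree we attach the affine function
$$
\ell_u(\xi)=(\wt u)(\xi)-\deg u .
$$
Take any $\mathbf k\in(\Z_{\ge0}\cup\{\infty\})^I$ and any function $H:P^\vee\to\Z_{\ge0}\cup\{\infty\}$ which is not identically $\infty$. Let $M^{\mathbf k}_H$ be the $\nh$-module generated by a vector $v$ with the defining relations
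\begin{align}
&uv=0\quad\text{if $u\in U(\nh)$ is homogeneous and $\ell_u(\xi)>H(\xi)$ for some $\xi$},\label{slope}\\
&e_i(z)^{k_i+1}=0\quad\text{if }k_i<\infty.\label{level}
\end{align}
By \eqref{slope}, $e_\beta[n]v=0$ for large $n$, so \eqref{level} makes sense. The modules $U$ and $V$ are the cases of $\mathfrak{sl}_3$ in which $H$ is finite at five and at four particular points, respectively.

A \emph{string} is a triple $x=(i_x,a_x,d_x)$ consisting of a color $i_x\in I$, a length $a_x\in\Z_{\ge1}$ and a degree $d_x\in\Z$. For strings $x,y$ of colors $i,j$ set
$$
\br{x,y}=\begin{cases}2\min(a_x,a_y)&(i=j),\\ -\min(|c_{ji}|a_x,|c_{ij}|a_y)&(i\ne j).\end{cases}
$$
A \emph{rigged configuration} is any finite multiset $R$ of strings. Put
$$
\wt R=\sum_{x\in R}a_x\al_{i_x},\qquad
\deg R=\sum_{x\in R}d_x+\sum_{\{x,y\}\subset R}\br{x,y},\qquad
\tau_R(\xi)=\max_{S\subset R}\ell_S(\xi).
$$
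Our main result (Theorem \ref{main}) is the formula
\begin{equation}\label{mainf}
\ch M^{\mathbf k}_H=\sum_{R:\ a_x\le k_{i_x}\ (x\in R),\ \ \tau_R\le H}z^{\wt R}q^{\deg R},
\end{equation}
valid for all $\g$, $\mathbf k$ and $H$.

From \eqref{mainf} we derive bosonic formulas on the whole of $P_U$ and $P_V$ (Theorem \ref{boson}). For example, if $l_1+l_2>m=k_2+l_3$, then
$$
\varphi_{l_1,l_2,l_3}=\sum_{j=m-l_2}^{l_1}(\varphi_B)_{j,m-j,l_3}-\sum_{j=m-l_2}^{l_1-1}(\varphi_B)_{j,m-1-j,l_3}.
$$
For general $\g$ and $H$ our answer is the fermionic sum \eqref{mainf}; we do not obtain a bosonic form of it.

Let us recall the closest earlier results. Fermionic formulas for principal subspaces were obtained in \cite{FS}, \cite{Ge}, \cite{AKS}, \cite{BK}, among other papers. Using \cite{FFJMM2}, the paper \cite{FJM} gives a bosonic formula for the vacuum principal subspace of $\widehat{\mathfrak{sl}}_{n+1}$, and decomposes fermionic sums with a monotone sequence of bounds. Besides \eqref{oldU} and \eqref{oldV}, the paper \cite{FFJMM} contains a fermionic formula for $\varphi$ when $l_3=\min(l_1,l_2)$, and a recursion for $\varphi$ when $l_1+l_2-l_3\le k_2$. We know of no earlier formula covering all of $P_U$ or $P_V$.

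The proof compares two sets. The first is a basis $\B$ of a restricted dual of $U(\nh)$, glued from dual canonical bases of the affine algebra. We show that it is compatible with all the relations \eqref{slope}, \eqref{level} at once. The relations \eqref{slope} are detected by a convex function $\tau_b$, which plays the role of the support function of a Mirkovi\'c--Vilonen polytope (cf.\ \cite{Kam}, \cite{BKT}). The second set is the set $\R$ of rigged configurations. We construct a bijection $\B\to\R$ which preserves $\tau$ and turns levels into maximal lengths of strings.

Several tools come from elsewhere. Rigged configurations go back to \cite{KKR}, and $\tau_R$ is a version of the ultradiscrete tau function of Kuniba, Sakamoto and Yamada \cite{KSY}. Our operators on $\R$ are shifts of the crystal operators of Schilling \cite{Sc} and of Salisbury and Scrimshaw \cite{SS1}, \cite{SS2}. The folding of configurations is that of \cite{OSS}. Crystal operators labeled by loop generators appear in \cite{P}, and slope conditions are standard for shuffle algebras (see \cite{N}).

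The text is arranged as follows. Section \ref{sec:RC} treats rigged configurations, and Section \ref{sec:B} the basis $\B$. In Section \ref{sec:iso} we identify the two sets. In Section \ref{sec:char} we deal with the levels and prove \eqref{mainf}. Section \ref{sec:sl3} contains the bosonic formulas.

We write $\ch M=\sum\dim M_{\ga,d}\,z^\ga q^d$, $z_i=z^{\al_i}$ and $a_+=\max(a,0)$. The set of $i$ such that $\al_i$ occurs in $\wt p$ is denoted by $\supp p$. For coweights, $\eta\le\zeta$ means $\eta_i\le\zeta_i$ for all $i$. Equal members of a multiset are regarded as distinct when we form subsets or pairs.

\section{Rigged configurations and tau functions}\label{sec:RC}

\subsection{Codegrees}
For $x\in R$ define the \emph{codegree}
$$
\bar d_x=d_x+\sum_{y\in R-x}\br{x,y}=\deg R-\deg(R-x),
$$
and set
$$
n_i^-(R)=\min_{i_x=i}\lfloor d_x/a_x\rfloor,\qquad n_i^+(R)=\max_{i_x=i}\lceil\bar d_x/a_x\rceil .
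$$
If there is no string of color $i$, then $n_i^\pm(R)=\mp\infty$.

We use two symmetries of $\R$. The \emph{shift} by $\eta\in P^\vee$ adds $\eta_{i_x}a_x$ to each $d_x$, and replaces $\tau_R(\xi)$ by $\tau_R(\xi-\eta)$. The involution $R\mapsto R^\vee$ replaces each $d_x$ by $-\bar d_x$. In $R^\vee$ the degree of a subset $S$ becomes $\deg(R-S)-\deg R$. Hence
\begin{equation}\label{dual}
\tau_{R^\vee}(-\xi)=\tau_R(\xi)-\ell_R(\xi),\qquad n_i^\pm(R^\vee)=-n_i^\mp(R).
\end{equation}

\begin{lem}\label{dich}
If $R\ne\emptyset$ and $\xi\in P^\vee$, then $\xi_i\ge n_i^-(R)$ or $\xi_i\le n_i^+(R)$ for some $i$.
\end{lem}
\begin{proof}
Otherwise $d_x\ge(\xi_{i_x}+1)a_x$ and $\bar d_x\le(\xi_{i_x}-1)a_x$ for all $x$. Subtracting and summing over $x$, we get $\sum_{x,y\in R}\br{x,y}\le0$, where the terms $x=y$ are included. On the other hand, with $t_i=2/(\al_i,\al_i)$ we have
$\br{x,y}=(\al_{i_x}^\vee,\al_{i_y}^\vee)\min(a_x/t_{i_x},a_y/t_{i_y})$. Therefore
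$$
\sum_{x,y\in R}\br{x,y}=\int_0^\infty\Bigl|\sum_{x:\ a_x>ut_{i_x}}\al_{i_x}^\vee\Bigr|^2du>0.\qedhere
$$
\end{proof}

\subsection{Loop crystals}
The following definition lists the properties which $\R$ and $\B$ have in common.

\begin{dfn}
A \emph{loop crystal} is a set whose elements $p$ carry a weight in $\sum\Z_{\ge0}\al_i$, a degree, a function $\tau_p:P^\vee\to\Z$ and numbers $n_i^\pm(p)\in\Z\cup\{\mp\infty\}$, together with operators $f^\pm_{i,n}$ ($i\in I$, $n\in\Z$), such that the following hold.
\begin{itemize}
\item[(C1)] There is exactly one element of weight $0$, and its function $\tau$ is zero. Each of $n_i^\pm(p)$ is finite if and only if $i\in\supp p$.
\item[(C2)] We have $\tau_p(\xi)=\ell_p(\xi)$ when all $\xi_j\gg0$. Further, $n_i^-(p)\ge n$ if and only if $\tau_p(\xi)=0$ for $\xi_i=n$ and $\xi_j\ll0$ ($j\ne i$). Likewise, $n_i^+(p)\le n$ if and only if $\tau_p(\xi)=\ell_p(\xi)$ for $\xi_i=n$ and $\xi_j\gg0$ ($j\ne i$).
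\item[(C3)] The operators are bijections
$$
f^+_{i,n}:\{n_i^+\le n\}\to\{n_i^+=n\},\qquad f^-_{i,n}:\{n_i^-\ge n\}\to\{n_i^-=n\}
$$
which add $\al_i$ to the weight and $n$ to the degree. The first preserves $\tau_p(\xi)$ for $\xi_i\le n$. The second preserves $\tau_p(\xi)-\ell_p(\xi)$ for $\xi_i\ge n$.
\item[(C4)] If $i\ne j$, then $f^+_{i,n}f^-_{j,m}=f^-_{j,m}f^+_{i,n}$ on $\{n_i^+\le n,\ n_j^-\ge m\}$.
\end{itemize}
\end{dfn}
By (C2) and (C3), for $i\ne j$ the operator $f^+_{i,n}$ preserves $n_j^-$, and $f^-_{j,m}$ preserves $n_i^+$. So both sides of (C4) are defined.

We define the operators on $\R$. Let $n_i^+(R)\le0$, that is, $\bar d_y\le0$ for all $y$ of color $i$. We allow \emph{empty strings} $(i,0,0)$; they have codegree $0$ and affect nothing. For $y$ of color $i$, possibly empty, set $\pi_y=\bar d_y+a_y$, and let $\pi\ge0$ be the maximum of these numbers. Let $x$ be a longest string with $\pi_x=\pi$, and let $a=a_x$. Then $f^+_{i,0}R$ is obtained by replacing $x$ with a string $x'$ of length $a+1$ and the same codegree. The degrees of all other strings are kept. Define $f^+_{i,n}$ by conjugating with a shift such that $\eta_i=n$, and set $f^-_{i,n}R=(f^+_{i,-n}R^\vee)^\vee$.

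\begin{prop}\label{Rcrystal}
With these operators $\R$ is a loop crystal.
\end{prop}
\begin{proof}
(C1) is clear. (C2) follows from \eqref{dual} and the fact that $\br{x,y}\ge0$ for strings of one color. By the symmetries, it is enough to prove (C3) for $R'=f^+_{i,0}R$. Clearly $\deg R'=\deg R$.

In passing to $R'$, the codegree of a string $y\ne x$ of color $i$ grows by $2$ if $a_y>a$, and is unchanged otherwise. If $a_y>a$, then $\pi_y\le\pi-1$ in $R$. Since $\pi\le a$, the new codegree of such a $y$ is at most $\pi+1-a_y\le0$. Thus $n_i^+(R')\le0$, the new maximum is $\pi+1$, and $x'$ is a shortest string attaining it. Among configurations with $n_i^+\le0$, the maximum is positive exactly when $n_i^+=0$. Conversely, let $n_i^+(R')=0$. Shorten by one a shortest string attaining the maximum, keeping its codegree and all other degrees. (If its length is $1$, its codegree is $0$ and it becomes empty.) The maximum drops by one, and the shortened string is a longest one attaining it. This is the inverse map.

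Next we show that $\tau_{R'}(\xi)=\tau_R(\xi)$ for $\xi_i\le0$. Write $R-x=S\sqcup T$, and include an empty string in $T$. Set
$$
\phi(m)=m\xi_i+\sum_{y\in T}\br{(i,m,0),y}.
$$
The strings of other colors contribute non-increasing convex functions of $m$. So $\phi$ is convex between consecutive lengths of the strings of color $i$ in $T$, and beyond the largest of them. For $y\in T$ of color $i$ we have, at the point $\xi$ and with codegrees taken in $R$,
\begin{gather*}
\ell_{S+x}-\ell_S=\phi(a)-\bar d_x,\qquad \ell_{S+x'}-\ell_S=\phi(a+1)-\bar d_x,\\
\ell_{S+y}-\ell_S=\phi(a_y)-\bar d_y-2(a_y-a)_+ .
\end{gather*}
The configuration $S+y$ lies in both $R$ and $R'$. So it suffices to show that, if $\ell_{S+x}\ne\ell_{S+x'}$, then the larger of the two is at most some $\ell_{S+y}$.

Let $\phi(a+1)>\phi(a)$. As $\xi_i\le0$, there is $y\in T$ of color $i$ with $a_y>a$; take a shortest one. By convexity and integrality, $\phi(a_y)\ge\phi(a+1)+a_y-a-1$. Also $\bar d_y\le\bar d_x+a-a_y-1$, because $\pi_y<\pi$. These give $\ell_{S+y}\ge\ell_{S+x'}$.

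Let $\phi(a+1)<\phi(a)$. Take a longest $y\in T$ of color $i$ with $a_y\le a$. Then $\phi(a_y)\ge\phi(a)+a-a_y$ and $\bar d_y\le\bar d_x+a-a_y$. These give $\ell_{S+y}\ge\ell_{S+x}$. This proves (C3).

Finally, the effect of $f^+_{i,n}$ on the lengths and codegrees of color $i$ depends only on these data, and $f^-_{j,m}$ does not change them. The same holds for $f^-_{j,m}$ and the lengths and degrees of color $j$. The degree of a string of a third color is changed only by $f^-_{j,m}$, by an amount determined by its own length and that of the selected string of color $j$. Thus the two sides of (C4) have the same lengths, the same codegrees in color $i$, and the same degrees in the other colors. Hence they coincide.
\end{proof}

\subsection{One and two colors}
Suppose that $R$ has one color, or two colors $1,2$ with $c_{12}=c_{21}=-1$. We regard $\tau=\tau_R$ as a function on $\Z$ or $\Z^2$, and set $Q(m)=m^2$ or $Q(m)=m_1^2-m_1m_2+m_2^2$, respectively. Let the vector $m_t(S)$ count the strings of length $\ge t$ of each color in $S$. Then
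$\deg S=\sum_{x\in S}(d_x-a_x)+\sum_{t\ge1}Q(m_t(S))$. Therefore
\begin{equation}\label{pair}
\ell_S(\xi)+\ell_{S'}(\xi')=C+\frac12\sum_{t\ge1}\bigl((\xi-\xi')\cdot D_t-Q(D_t)\bigr),\qquad D_t=m_t(S)-m_t(S'),
\end{equation}
where $C$ depends only on $\xi+\xi'$, $S\cap S'$ and $S\cup S'$. When these are fixed, a pair $(S,S')$ amounts to a choice of a sign for each string of the symmetric difference. We list the signs of each color in order of decreasing length, so that the coordinates of $D_t$ are partial sums of signs.

\begin{lem}\label{one}
Let $R$ have one color, and set $c_n=\tau(n+1)-2\tau(n)+\tau(n-1)$.

{\rm(i)} If all lengths are at most $k$, then $c_n+c_{n+1}\le k$ for all $n$.

{\rm(ii)} If all $d_x\ge0$, then $\tau(1)$ is the maximum of $0$ and the numbers $a_x-d_x$.
\end{lem}
\begin{proof}
We have $c_n+c_{n+1}=\tau(n+2)+\tau(n-1)-\tau(n+1)-\tau(n)$. For $(\xi,\xi')=(n+2,n-1)$, the expression \eqref{pair} is at most $C+k$, since $3D-D^2\le2$ on $\Z$. For $(\xi,\xi')=(n+1,n)$ and the signs $+,-,+,\dots$ it equals $C$. This proves (i). For (ii), note that if $S$ has two or more strings, then removing a shortest one increases $\ell_S(1)$.
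\end{proof}

The next identity is the tropical Pl\"ucker relation of \cite{BZ}, \cite{Kam}. Compare the ultradiscrete Hirota equation of \cite{KSY}.

\begin{lem}\label{two}
In the case of two colors, for all $(r,s)\in\Z^2$ we have
\begin{multline}\label{Pl}
\tau(r+1,s-1)+\tau(r-1,s+1)\\
=\max\bigl(\tau(r+1,s)+\tau(r-1,s),\ \tau(r,s+1)+\tau(r,s-1)\bigr).
\end{multline}
\end{lem}
\begin{proof}
By a shift we may take $r=s=0$. Fix $S\cap S'$ and $S\cup S'$, and apply \eqref{pair} with $\xi'=-\xi$ and $\xi=(1,-1)$, $(1,0)$ or $(0,1)$. In each case the function $\xi\cdot D-Q(D)/2$ has maximum $2/3$ on $\mathbb R^2$. Hence it is at most $1/2$ on $\Z^2$, and at most $0$ on $2\Z^2$. So \eqref{pair} is at most $C+N/2$, where $N$ is the number of $t$ with $D_t\notin2\Z^2$. This number does not depend on the signs.

For $\xi=(1,-1)$ the bound is attained by the signs $+,-,+,\dots$ in color $1$ and $-,+,-,\dots$ in color $2$, which give $D_t\in\{0,1\}\times\{0,-1\}$. Suppose that a longest string of the symmetric difference has color $1$. Then the bound is attained for $\xi=(1,0)$ by the signs $+,+,-,+,-,\dots$ in color $1$ and $+,-,+,\dots$ in color $2$, since each $D_t$ is zero or lies in $\{1,2\}\times\{0,1\}$. In the remaining case it is attained for $\xi=(0,1)$, by symmetry. Taking the maximum over $S\cap S'$ and $S\cup S'$, we obtain \eqref{Pl}.
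\end{proof}

\section{A basis of the dual space of $U(\nh)$}\label{sec:B}

\subsection{Alcoves and dual canonical bases}
The real roots of the affine algebra of $\g$ are the affine functions $\ga=\beta-n$ on $\h_{\mathbb R}$, with root vectors $e_\ga=e_\beta[-n]$. Their zero sets cut $\h_{\mathbb R}$ into alcoves. Let $A_0$ be the fundamental alcove. For an alcove $A$, let $\ii_A\subset\g[t,t^{-1}]$ be spanned by $t\h[t]$ and the $e_\ga$ with $\ga>0$ on $A$. It is a copy of the positive part of the affine algebra, and its Chevalley generators correspond to the walls of $A$. We have $\nh=\nh^A\oplus\nh_A$, where the two subalgebras are spanned by the $e_\ga\in\nh$ with $\ga<0$ and $\ga>0$ on $A$, respectively.

Write $A\le A'$ if $\nh_A\subset\nh_{A'}$. Every finite set of alcoves has a lower and an upper bound. By a \emph{gallery} we mean a chain of adjacent alcoves $A=C_0<\dots<C_N=A'$. These are the minimal galleries from $A$ to $A'$ in the usual sense. Let $e_{\ga_j}\in\nh$ correspond to the wall between $C_{j-1}$ and $C_j$.

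Put $U=U(\nh)$. Let $\F_{A,A'}$ be the span of the homogeneous linear functionals on $U$ vanishing on $\nh^{A'}U+U\nh_A$, and let $\F$ be the union of these spaces. A homogeneous functional is given the weight and the degree of the component on which it lives. By the PBW theorem, restriction to $U(\nh_{A'})$ identifies $\F_{A,A'}$ with the graded dual of
\begin{equation}\label{induced}
U(\ii_{A'})/U(\ii_{A'})(\ii_{A'}\cap\ii_A).
\end{equation}
Both have the basis dual to the monomials $e_{\ga_N}^{(c_N)}\cdots e_{\ga_1}^{(c_1)}$ in divided powers.

Let $\bU$ be the quantized enveloping algebra of $\ii_{A'}$ over $\mathbb Q(\nu)$. A gallery, read backwards, is a reduced word. It defines Lusztig's root vectors $E_N,\dots,E_1\in\bU$, of which $E_N$ is a Chevalley generator. Let $w_j$ be the element of the affine Weyl group taking $A'$ to $C_j$, and let $\bU_j=\bU\cap T_{w_j}\bU$. This is a graded subalgebra, and $\ell_u\ge0$ on $C_j$ for its homogeneous elements $u$. We use the following known facts.

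\begin{itemize}
\item[(F1)] \cite[Section 1]{Ki2} We have
$$
\bU=\bigoplus E_N^{(c_N)}\cdots E_{j+1}^{(c_{j+1})}\bU_j,\qquad \bU_j=\bigoplus E_j^{(c_j)}\cdots E_1^{(c_1)}\bU_0 .
$$
The dual PBW vector $x^c$ is the functional taking the coefficient of $E_N^{(c_N)}\cdots E_1^{(c_1)}\cdot1$ (see \cite[38.2]{L1}).
\item[(F2)] \cite[Section 4]{Ki1} For each $c\in\Z_{\ge0}^N$ there is an element
$b(c)\in x^c+\sum_{c'<c}\nu\Z[\nu]x^{c'}$ of the dual canonical basis, where $<$ is a lexicographic order. It is fixed by the dual bar involution. The set of these elements depends only on $A,A'$. At $\nu=1$ they give a basis of the graded dual of \eqref{induced}, and hence of $\F_{A,A'}$. We regard its members up to scalars, and call $c$ the \emph{datum} of $b(c)$.
\item[(F3)] \cite{Sa}, \cite{L2} If the gallery is prolonged at either end and $c$ is extended by zeros, then $b(c)\in\F$ does not change. At the end $A'$ this is the compatibility of the dual canonical basis with the operators $T_i$.
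\item[(F4)] \cite{L1}, \cite{BZ} Galleries with the same ends are connected by braid moves. A braid move changes only the entries of the datum which it involves, by the transition map of rank two, and it preserves $\sum c_j\ga_j$. In type $A_1\times A_1$ the two entries are interchanged. In type $A_2$ the map is $(a,b,c)\mapsto(b+c-\mu,\mu,a+b-\mu)$, where $\mu=\min(a,c)$.
\item[(F5)] \cite{K1}, \cite{K2} For a Chevalley generator $E$ of $\ii_{A'}$, the annihilator of $U(\ii_{A'})E^{m+1}$ is spanned by the dual canonical basis elements with $\ve^*_E\le m$. Adding $1$ to $c_N$ is the Kashiwara operator of $E_N$. It preserves $\ve_E^*$ if $E\ne E_N$.
\end{itemize}
By (F2) and (F3), the elements $b(c)$ for all galleries form a basis $\B$ of $\F$.

\subsection{Slope conditions}
For $\xi\in\h_{\mathbb R}$ and $h\ge0$, let $\mathcal I(\xi,h)$ be the left ideal of $U$ generated by the homogeneous $u$ with $\ell_u(\xi)>h$. For $b\in\B$ set
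$$
\tau_b(\xi)=\sup\{\ell_u(\xi)\mid u\in U\text{ homogeneous},\ b(Uu)\ne0\}.
$$

\begin{prop}\label{slopebasis}
The annihilator of $\mathcal I(\xi,h)$ in $\F$ is spanned by the $b\in\B$ with $\tau_b(\xi)\le h$. If $b$ has the datum $c$ for a gallery, and $\xi$ lies in the closure of one of its alcoves, then
\begin{equation}\label{taub}
\tau_b(\xi)=\sum_jc_j\,\ga_j(\xi)_+ .
\end{equation}
\end{prop}
\begin{proof}
Let $\xi\in\overline C_j$. Define the left ideal $\mathbf I\subset\bU$ in the same way as $\mathcal I(\xi,h)$. Let $\bU_j^{>h}$ be the span of the homogeneous $u\in\bU_j$ with $\ell_u(\xi)>h$; it is an ideal of $\bU_j$. Then
$$
\mathbf I=\bigoplus E_N^{(c_N)}\cdots E_{j+1}^{(c_{j+1})}\bU_j^{>h}.
$$
Indeed, by (F1) the right hand side equals $\bU\,\bU_j^{>h}$, and it contains the generators of $\mathbf I$ because $\ga_{j+1},\dots,\ga_N$ are non-positive at $\xi$. Hence the annihilator $F$ of $\mathbf I$ in the span of all $x^c$ is spanned by those $x^c$ for which the right hand side of \eqref{taub} is at most $h$. The same argument with $U=U(\nh^{C_j})U(\nh_{C_j})$ gives the same description of the annihilator of $\mathcal I(\xi,h)$ in $\F_{A,A'}$.

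The ideal $\mathbf I$ is bar invariant, so $F$ is stable under the dual bar involution. By (F2) this involution is unitriangular in the basis $x^c$. Suppose that $x^c\in F$ but $b(c)\notin F$. Take the largest $c'$ such that $x^{c'}\notin F$ occurs in $b(c)$. Its coefficient is bar invariant and lies in $\nu\Z[\nu]$, so it is zero, a contradiction. Therefore the $b(c)$ with $x^c\in F$ are related to the $x^c\in F$ by a unitriangular matrix over $\Z[\nu]$. Setting $\nu=1$ and varying $h$, we obtain both assertions for $\F_{A,A'}$. They follow for $\F$, since a gallery through $C_j$ can be prolonged as far as we wish.
\end{proof}

In particular, $\tau_b$ is continuous on $\h_{\mathbb R}$ and affine on each alcove.

\subsection{The operators}
Set
$$
n_i^-(b)=\min\{n\mid b(Ue_i[-n])\ne0\},\qquad n_i^+(b)=\max\{n\mid b(e_i[-n]U)\ne0\}.
$$

\begin{prop}\label{Bcrystal}
The set $\B$ has the structure of a loop crystal with these $\tau_b$ and $n_i^\pm$.
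\end{prop}
\begin{proof}
The series $b(e_{i_1}(z_1)\cdots e_{i_s}(z_s))$ lies in the field $\C((z_1))\cdots((z_s))$. Since $(z-w)[e_i(z),e_j(w)]=0$, its product with $\prod_{a<a'}(z_a-z_{a'})$ does not depend on the order of the currents. So if the series vanishes for one order, it vanishes for all. Putting a current of color $i$ last or first, we see that the sets defining $n_i^\pm(b)$ are non-empty for $i\in\supp b$. This proves (C1).

Let $n_i^-(b)\ge n$, and let $\eta\in P^\vee$, $\eta_i=n$. The algebra $\nh_{\eta-A_0}$ is spanned by the $e_\beta[-m]$ with $m<\beta(\eta)$. Hence $b$ vanishes on $U\nh_{\eta-A_0}$ once the other $\eta_j$ are sufficiently negative. Then $\tau_b(\eta)=0$ by \eqref{taub}. Conversely, $\tau_b(\eta)=0$ implies $n_i^-(b)\ge n$ by the definition of $\tau_b$. The other statements of (C2) follow in the same way.

With $b$ and $\eta$ as above, take a sufficiently long gallery with $C_0=\eta-A_0$ and $\ga_1=\al_i-n$. Define $f^-_{i,n}b$ by adding $1$ to $c_1$. By (F3) and (F4), the result does not depend on the rest of the gallery. Let $\eta'\le\eta$ be another choice. Among the roots crossed between $\eta'-A_0$ and $C_1$, only $\al_i-n$ has weight $\al_i$. A datum concentrated at this root is thus the only one of its weight. So it stays concentrated there when we pass from a gallery crossing this root last to one crossing it first. Hence $f^-_{i,n}b$ does not depend on $\eta$.

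We have $c_1=0$ if and only if $b$ vanishes on $U\nh_{C_1}$, that is, $n_i^-(b)>n$. So $f^-_{i,n}$ is a bijection as in (C3). If $\xi_i\ge n$, we may choose $\eta\le\xi$ and a gallery passing through $\xi+A_0$. Then \eqref{taub} shows that $\tau_b(\xi)$ grows by $\xi_i-n$, as required.

Similarly, $f^+_{i,n}$ adds $1$ to $c_N$ for a gallery with $C_N=\zeta+A_0$ and $\ga_N=\al_i-n$, where $\zeta_i=n$ and the other $\zeta_j$ are large. The same arguments give (C3) for it. For $i\ne j$ there is a gallery which begins as required for $f^-_{j,m}$ and ends as required for $f^+_{i,n}$. This gives (C4).
\end{proof}

\section{Comparison of the two loop crystals}\label{sec:iso}

\begin{prop}\label{iso}
There is a bijection $\Phi:\B\to\R$ which commutes with all $f^\pm_{i,n}$ and preserves the weight, the degree, the numbers $n_i^\pm$ and the function $\tau$ on $P^\vee$.
\end{prop}

The assertion about $\tau$ follows from the others. Indeed, let $R=\Phi(b)\ne\emptyset$ and $\xi\in P^\vee$. By Lemma \ref{dich}, either $R=f^-_{i,n}R'$ with $\xi_i\ge n$, or $R=f^+_{i,n}R'$ with $\xi_i\le n$. Then $\tau_b(\xi)=\tau_R(\xi)$ by (C3) and induction on the height of the weight. We construct $\Phi$ in three steps. In the first two, $\g$ is simply laced.

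\subsection{Support of size at most two}
Let $p\in\B\cup\R$ have support in a pair of nodes $\{1,2\}$. We claim that $\tau_p$ depends only on $(\xi_1,\xi_2)$, that it satisfies \eqref{Pl} if the nodes are adjacent, and that it is a sum of a function of $\xi_1$ and a function of $\xi_2$ otherwise. (If $\g=\mathfrak{sl}_2$, omit the second node throughout.)

For $p\in\R$ this is Lemma \ref{two}, or is obvious. Let $p\in\B$. Its data vanish at the roots whose weights are outside the span of $\al_1,\al_2$. By \eqref{taub}, $\tau_p$ is a function of $(\xi_1,\xi_2)$, affine on each alcove of the rank two system. For non-adjacent nodes these alcoves are the unit squares, and the claim follows. For adjacent nodes, consider the six alcoves around a generic point with $(\xi_1,\xi_2)=(r,s)$. Subtract from $\tau_p$ the affine function which it equals on the lowest of them. Let $(a,b,c)$ be the entries of the datum at the walls of weights $\al_1$, $\al_1+\al_2$, $\al_2$, crossed in this order. By (F4), relation \eqref{Pl} becomes the identity
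$$
a+\bigl(b+c-\min(a,c)\bigr)=\max(a+b,\,b+c).
$$

It follows that, if $n_1^-(p)\ge n$, then $\tau_p$ is determined by its restriction to $\xi_1\ge n$. Indeed, for $r\le n$ we have $\tau_p(r-1,s)=0$ for $s\ll0$. Relation \eqref{Pl}, or additivity, then expresses $\tau_p(r-1,s+1)$ through $\tau_p(r-1,s)$ and values with $\xi_1\ge r$. The function $(\tau_p-\ell_p)(-\xi)$ satisfies the same relations, so there is an analogous statement for $n_1^+(p)\le n$.

By (C2) and (C3), the effect on $\tau_p$ of the operators $f^\pm_{i,n}$ ($i=1,2$) and of their inverses therefore depends on $\tau_p$ alone, and is the same in $\B$ and in $\R$. Induction on the height now shows that in either set such an element is determined by its function $\tau$, and that the same functions occur in both sets. We define $\Phi$ on these elements by $\tau_{\Phi(b)}=\tau_b$.

\subsection{The simply laced case}
We use an induction on the height, in the manner of \cite{KS}. Let $|\supp b|\ge3$. For $i\in\supp b$ and either sign, write $b=f^\pm_{i,n}b'$ with $n=n_i^\pm(b)$, and set $\Phi_i^\pm(b)=f^\pm_{i,n}\Phi(b')$. By (C3) and the induction hypothesis, each $\Phi_i^\pm$ is a bijection between the elements of the given weight, and it preserves $n_i^\pm$ and the degree.

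For $i\ne j$ in $\supp b$, (C4) gives $b=f^+_{i,n}f^-_{j,m}b''=f^-_{j,m}f^+_{i,n}b''$ for some $b''$. Using the induction hypothesis and (C4) in $\R$, we get $\Phi_i^+(b)=\Phi_j^-(b)$. Since there are at least three colors, these equalities link all the $\Phi_i^\pm(b)$. We let $\Phi(b)$ be their common value.

\subsection{Folding}
Let $\g$ be of type $B_r$, $C_r$, $F_4$ or $G_2$. It is the fixed subalgebra of a diagram automorphism, of order $s$, of an algebra $\tilde\g$ of type $D_{r+1}$, $A_{2r-1}$, $E_6$ or $D_4$, respectively. A long root of $\g$ is the restriction of one root of $\tilde\g$. A short root is the restriction of $s$ mutually orthogonal roots. Let $\tilde\imath$ denote a node over $i$. In the loop crystals of $\tilde\g$ put
$$
F^\pm_{i,n}=(f^\pm_{\tilde\imath,n})^s\quad(\al_i\text{ long}),\qquad
F^\pm_{i,n}=\prod_{\tilde\imath}f^\pm_{\tilde\imath,n}\quad(\al_i\text{ short}).
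$$
It suffices to find injections $p\mapsto\tilde p$ of $\B$ into $\tilde\B$ and of $\R$ into $\tilde\R$ which preserve the element of weight $0$ and take $f^\pm_{i,n}$ to $F^\pm_{i,n}$, with the factors in any order. Then $n^\pm_{\tilde\imath}(\tilde p)=n_i^\pm(p)$ by (C3). Both images consist of the elements obtained from the element of weight $0$ by the operators $F^\pm_{i,n}$. So the bijection for $\tilde\g$ restricts to the required one.

A gallery for $\g$ lifts to a gallery for $\tilde\g$. Lift a datum by replacing an entry $c_j$ with $sc_j$ at a long root, and with $(c_j,\dots,c_j)$ at a short root. This rule is compatible with braid moves. Indeed, the question concerns only finite root systems of rank two. There Kashiwara's embedding of the crystals $B(\infty)$ \cite[Theorem 5.1]{K3} takes a Kashiwara operator to its $s$-th power for a long root, and to the product over the orbit for a short root. It commutes with the involution $*$, as one sees in the model of \cite{SS1}, \cite{SS2}. By Saito's formula \cite{Sa}, the data are computed by the Kashiwara operators and their $*$-conjugates, so the embedding acts on all data by the above rule. We thus obtain an injection $\B\to\tilde\B$. It intertwines the operators by their definition.

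For $R\in\R$, replace a string $x=(i,a,d)$ by $(\tilde\imath,sa,sd)$ if $\al_i$ is long, and by the $s$ strings $(\tilde\imath,a,d)$ if $\al_i$ is short. By the definition of $\br{x,y}$, the codegree is multiplied by $s$ in the first case and is unchanged in the second. So this map commutes with $\vee$ and with shifts, and we need only consider $f^+_{i,0}$. For short $\al_i$, the $s$ factors act independently on the $s$ colors. For long $\al_i$, the first factor selects the image of the string $x$ selected in $R$. After $u$ steps on this string, $0<u<s$, its number $\pi_x$ is $s\pi+u$. The numbers $\pi_y$ of the longer strings are at most $s(\pi-1)+2u$, and those of the remaining strings are at most $s\pi$. Both are smaller, so the same string is selected all $s$ times. This completes the proof of Proposition \ref{iso}.

\section{Fermionic formula for the characters of $\nh$-modules}\label{sec:char}

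\subsection{The levels}
We use the following results of \cite{FS} (see also \cite[Section 2]{FFJMM}). The principal subspace of the level $k$ vacuum module of $\widehat{\mathfrak{sl}}_2$ is the quotient of $\C[e[-1],e[-2],\dots]v$ by the submodule generated by the coefficients of $e(z)^{k+1}v$. The monomials $\prod_{n\ge1}e[-n]^{c_n}v$ with $c_n+c_{n+1}\le k$ form a basis of it. Its character is
\begin{equation}\label{AG}
\sum_{m_1,\dots,m_k\ge0}\frac{z^{\sum am_a}q^{\sum\min(a,b)m_am_b}}{(q)_{m_1}\cdots(q)_{m_k}},\qquad (q)_m=\prod_{j=1}^m(1-q^j).
\end{equation}
Note that \eqref{AG} is the generating function of the configurations of one color with $a_x\le k$ and $d_x\ge a_x$.

For $g\in\F$, let $\kappa_i(g)$ be the least $k\ge0$ such that $g(u\,e_i(z)^{k+1}u')=0$ for all $u,u'\in U$.

\begin{lem}\label{levellem}
Let $\eta\le\zeta$ be coweights, $A=\eta+A_0$ and $A'=\zeta+A_0$. Let $g\in\F_{A,A'}$ be non-zero and homogeneous, and assume that $N=\zeta_i-\eta_i>-\ell_g(\eta)$. Then $\kappa_i(g)\le k$ if and only if $g$, as a functional on $U(\ii_{A'})$, vanishes on $U(\ii_{A'})\,e_i[-\zeta_i]^{kN+1}$.
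\end{lem}
\begin{proof}
Applying the automorphism $e_\beta[n]\mapsto e_\beta[n+\beta(\eta)]$ of $\g[t,t^{-1}]$, we may assume $\eta=0$. Then $g$ is a functional of degree $d<N$ on the vertex algebra $\V=U/U\n[t]$. Let $v$ be the vacuum vector, $T$ the translation operator, and $r_m$ the coefficient of degree $m$ in $e_i(z)^{k+1}v$. Thus $T^mr_{k+1}=m!\,r_{m+k+1}$. The submodule $J$ generated by all $r_m$ is stable under $T$, so it is an ideal of $\V$. Hence it contains all coefficients of $e_i(z)^{k+1}\V$, and $\kappa_i(g)\le k$ means $g(J)=0$.

Since $[T,\n[t]]\subset\n[t]$, we have
$\sum_{m'\le m}U(\n[t])T^{m'}=\sum_{m'\le m}T^{m'}U(\n[t])$. So $J=U(t^{-1}\n[t^{-1}])\C[T]U(\n[t])r_{k+1}$. In degree $d$ only the powers $T^m$ with $m\le d$ contribute. Moving them back to the right, we find that the degree $d$ part of $J$ lies in $\sum_{m\le N+k}Ur_m$.

We identify the module \eqref{induced} with $U(\nh_{A'})v\subset\V$. Let $\mathfrak s\subset\ii_{A'}$ be spanned by $e_i[n]$ ($n\ge-N$), $\al_i^\vee[n]$ ($n\ge1$) and $e_{-\al_i}[n]$ ($n>N$). Put
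$$
y=e_i[-N]^{kN+1}v,\qquad X=U(\mathfrak s)y\subset\C[e_i[-1],\dots,e_i[-N]]v.
$$
The space $X$ is stable under $t\h[t]$. The other negative root vectors in $\ii_{A'}$ kill it for weight reasons. Hence $U(\ii_{A'})y=U(\nh_{A'})X$. As $g$ vanishes on $\nh^{A'}\V$, it kills this space if and only if $g(UX)=0$. It remains to prove that
$$
r_m\in X\quad(m\le N+k),\qquad X\subset J.
$$

By Garland's identity (\cite{Ga}, \cite[Lemma 1.3]{CP}), the vector
$e_{-\al_i}[N+1]^{p}\,e_i[-N]^{p+k+1}v$ is a non-zero multiple of the coefficient of $u^p$ in
$(\sum_{n\ge0}e_i[n-N]u^n)^{k+1}v$. For $p=k(N-1)$ this coefficient is $r_{N+k}$. Further, $\al_i^\vee[1]r_m=2(k+1)r_{m-1}$. This gives the first statement.

The $\mathfrak s$-module $U(\mathfrak s)v$ is induced from the trivial module of $\mathfrak s\cap\g[t]$. So it maps to the level $k$ integrable vacuum module of $\widehat{\mathfrak{sl}}_2$. By integrability $y$ goes to zero, and hence so does $X$. The presentation of the principal subspace now gives $X\subset J$.
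\end{proof}

\begin{prop}\label{levelprop}
{\rm(i)} The space $\{g\in\F\mid\kappa_i(g)\le k\}$ is spanned by elements of $\B$.

{\rm(ii)} For a configuration of one color, the maximal length of a string is $\max_n(c_n+c_{n+1})$, with $c_n$ as in Lemma \ref{one}.

{\rm(iii)} For $b\in\B$, the number $\kappa_i(b)$ is the maximal length of a string of color $i$ in $\Phi(b)$, or $0$ if there is none.
\end{prop}
\begin{proof}
The vector $e_i[-\zeta_i]$ is a Chevalley generator of $\ii_{\zeta+A_0}$. So (i) follows from Lemma \ref{levellem} and (F5).

Next let $\supp b\subset\{i\}$. Then $\tau_b(\xi)=\sum_nc_n(\xi_i-n)_+$, where $c_n$ is the entry of the datum at $\al_i-n$. These are also the numbers $c_n$ of $\Phi(b)$. Consider three conditions:
\begin{center}
(a) $\kappa_i(b)\le k$;\quad (b) $c_n+c_{n+1}\le k$ for all $n$;\quad (c) all lengths in $\Phi(b)$ are $\le k$.
\end{center}
By Lemma \ref{one}, (c) implies (b). Suppose that $c_n+c_{n+1}>k$. The functional $b$ is non-zero on the monomial $\prod_me_i[-m]^{c_m}$, which we write as $uu_0$ with $u_0=e_i[-n]^pe_i[-n-1]^{k+1-p}$. Any other monomial $u_1$ with the weight and the degree of $u_0$ contains some $e_i[-m]$ with $m<n$ or $m>n+1$. Then $uu_1$ has a factor whose function $\ell$ exceeds $\tau_b$ at $\xi_i=n$ or at $\xi_i=n+1$, respectively. So $b(uu_1)=0$. Therefore $b(u\,e_i(z)^{k+1})\ne0$, and (a) implies (b).

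By the results of \cite{FS} and by (i), the elements with $n_i^-\ge1$ satisfying any one of (a), (b), (c) have the generating function \eqref{AG}. For $n_i^-\ge n+1$ the same is true with $z$ replaced by $q^nz$. Hence the three conditions are equivalent. This proves (ii), and (iii) for such $b$.

In general, suppose that $\supp b$ contains some $j\ne i$, and write $b=f^+_{j,n}b'$. In Lemma \ref{levellem} take $\eta$ sufficiently negative, $\zeta_j=n$, and the other coordinates of $\zeta$ sufficiently large. Then (F5) gives $\kappa_i(b)=\kappa_i(b')$. On $\R$, the operator $f^+_{j,n}$ does not change the lengths in color $i$. So (iii) follows by induction.
\end{proof}

\subsection{The character formula}

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra, let $\mathbf k\in(\Z_{\ge0}\cup\{\infty\})^I$, and let $H:P^\vee\to\Z_{\ge0}\cup\{\infty\}$ be not identically $\infty$. Then
$\ch M^{\mathbf k}_H=\sum_Rz^{\wt R}q^{\deg R}$. The sum is over the rigged configurations $R$ whose strings of color $i$ have length at most $k_i$, and which satisfy
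$$
(\wt S)(\xi)-\deg S\le H(\xi)\qquad\text{for all }S\subset R,\ \xi\in P^\vee .
$$
\end{thm}
\begin{proof}
For sufficiently negative $\eta$, the module $M^{\mathbf k}_H$ is a quotient of $U/U\nh_{\eta+A_0}$. The homogeneous components of the latter are finite dimensional, and $\ell(\eta)\le0$ on all of them. So every homogeneous functional on $M^{\mathbf k}_H$ lies in $\F$. The graded dual of $M^{\mathbf k}_H$ is thus the intersection of the annihilators of the ideals $\mathcal I(\xi,H(\xi))$ and the spaces $\{\kappa_i\le k_i\}$. By Propositions \ref{slopebasis} and \ref{levelprop}, each of these is spanned by a part of $\B$. Hence the intersection has the basis
$\{b\in\B\mid\tau_b\le H,\ \kappa_i(b)\le k_i\ (i\in I)\}$. By Propositions \ref{iso} and \ref{levelprop}, $\Phi$ maps this set onto the set of configurations in the theorem.
\end{proof}

\begin{rem}
Proposition \ref{slopebasis} holds for real $\xi$, and in type $A$ all vertices of alcoves lie in $P^\vee$. So in type $A$ the theorem remains true for functions $H:\h_{\mathbb R}\to[0,\infty]$, provided that $\tau_R$ in \eqref{mainf} is extended from $P^\vee$ so as to be affine on each alcove.
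\end{rem}

\section{Case of $\mathfrak{sl}_3$ and bosonic formulas}\label{sec:sl3}

\subsection{The modules $U^{k_1,k_2}_{l_1,l_2,l_3}$, $V^{k_1,k_2}_{l_1,l_2,l_3}$}
Let $\g=\mathfrak{sl}_3$ and $k_1\le k_2$. As in \cite{FFJMM}, write $e_1=e_{21}$, $e_2=e_{32}$ and $e_{31}=[e_{32},e_{21}]$. Both modules are cyclic, with the relations \eqref{level} and
$$
e_{21}[n]v=e_{32}[n]v=0\quad(n>0),\qquad e_{21}[0]^{l_1+1}v=e_{32}[0]^{l_2+1}v=0 .
$$
The remaining defining relations are
\begin{align*}
U:&\quad e_{31}[n]v=0\ \ (n>1),\quad e_{31}[1]^{l_3+1}v=0,\quad e_{21}[0]^ae_{31}[1]^{b}v=0\ \ (a+b=l_1+1);\\
V:&\quad e_{31}[n]v=0\ \ (n>0),\quad e_{21}[0]^ae_{31}[0]^{b}v=0\ \ (a+b=l_3+1).
\end{align*}

\begin{prop}\label{UV}
The characters $\varphi_{l_1,l_2,l_3}$ and $\psi_{l_1,l_2,l_3}$ are the generating functions of the configurations with $a_x\le k_{i_x}$ whose tau functions satisfy, respectively,
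\begin{gather}
\tau(0,-1)=\tau(-1,0)=0,\quad\tau(1,-1)\le l_1,\quad\tau(-1,1)\le l_2,\quad\tau(0,0)\le l_3;\label{condU}\\
\tau(0,0)=0,\quad\tau(1,-1)\le l_1,\quad\tau(-1,1)\le l_2,\quad\tau(1,0)\le l_3.\label{condV}
\end{gather}
\end{prop}
\begin{proof}
Let $H$ be given by the displayed bounds, and let it be $\infty$ elsewhere. By the PBW theorem, the relations \eqref{slope} for a given $\xi$ are generated by ordered monomials in the $e_\ga$ with $\ga(\xi)>0$. The points where the displayed bound is $0$ give the relations which are linear in the generators. At the other points, we order the monomials so that the root vectors killing $v$ stand on the right.

For $U$, the remaining root vectors are $e_{21}[0],e_{31}[1]$ at $(1,-1)$; $e_{32}[0],e_{31}[1]$ at $(-1,1)$; and $e_{31}[1]$ at $(0,0)$. For $V$, they are $e_{21}[0]$ at $(1,-1)$; $e_{32}[0]$ at $(-1,1)$; and $e_{21}[0],e_{31}[0]$ at $(1,0)$. In each case $\ga(\xi)=1$. We obtain the defining relations above and, for $U$, also $e_{32}[0]^ae_{31}[1]^bv=0$ with $a+b=l_2+1$. The latter follow by applying powers of $e_{21}[1]$ to $e_{32}[0]^{l_2+1}v=0$. So the modules are $M^{\mathbf k}_H$, and Theorem \ref{main} applies.
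\end{proof}

The function $\tau=\tau_R$ is non-negative and non-decreasing in each variable. The limit $\tau(\,\cdot\,,-\infty)$ is the tau function of the strings of color $1$. Let $\ve_i$ be the maximum of $0$ and the numbers $a_x-d_x$ with $i_x=i$.

\begin{lem}\label{eps}
Let $\tau(0,-1)=\tau(-1,0)=0$. Then $\tau(1,-1)=\tau(1,-\infty)=\ve_1$ and $\tau(-1,1)=\ve_2$. If all lengths are at most $k$, then $\ve_i\le k$ and
\begin{equation}\label{ineq}
\ve_1+\ve_2\le k+\tau(0,0).
\end{equation}
\end{lem}
\begin{proof}
We have $\tau(-1,s)=0$ for $s\le0$. So \eqref{Pl} at $(0,s)$, $s\le-1$, gives $\tau(1,s-1)\ge\tau(1,s)$. Hence $\tau(1,-1)=\tau(1,-\infty)$. All $d_x$ are non-negative, so this equals $\ve_1$ by Lemma \ref{one}(ii), and $\ve_1\le k$. The same holds for color $2$. If one of the $\ve_i$ is zero, \eqref{ineq} follows. Otherwise let the strings $x,y$ attain $\ve_1,\ve_2$. Then
$$
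\tau(0,0)\ge\min(a_x,a_y)-d_x-d_y=\ve_1+\ve_2-\max(a_x,a_y).\qedhere
$$
\end{proof}

\subsection{The bosonic formulas for all parameters}
Together with \eqref{oldU}, the next theorem expresses every character $\varphi_{l_1,l_2,l_3}$ and $\psi_{l_1,l_2,l_3}$ through finitely many of the series $\varphi_B$, $\psi_B$. Part (ii) is an iteration of a recursion from \cite{FFJMM}; we include it to complete the list.

\begin{thm}\label{boson}
{\rm(i)} Let $(l_1,l_2,l_3)\in P_U$ and $l_1+l_2-l_3>k_2$. With $m=k_2+l_3$, we have
$$
\varphi_{l_1,l_2,l_3}=\sum_{j=m-l_2}^{l_1}(\varphi_B)_{j,m-j,l_3}-\sum_{j=m-l_2}^{l_1-1}(\varphi_B)_{j,m-1-j,l_3}.
$$

{\rm(ii)} Let $(l_1,l_2,l_3)\in P_U$ and $l_1+l_2-l_3<k_1$. With $p=\max(l_1+l_2-k_1,-1)$, we have
$$
\varphi_{l_1,l_2,l_3}=(\varphi_B)_{l_1,l_2,p}+\sum_{j=p+1}^{l_3}(q^{-1}z_1z_2)^j(\psi_B)_{l_1-j,l_2-j,l_1+l_2-2j},
$$
where the first term is omitted if $p=-1$.

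{\rm(iii)} For every $(l_1,l_2,l_3)\in P_V$ we have
$$
\psi_{l_1,l_2,l_3}(z_1,z_2)=\sum_{j=0}^{l_1}z_1^j\,\varphi_{k_1-j,\ \min(k_2,l_2+j),\ \min(l_2,l_3-j)}(qz_1,z_2),
$$
and all the triples on the right belong to $P_U$.
\end{thm}
\begin{proof}
(i) Since $l_1,l_2\le k_2$, all the triples on the right lie in $P_U$ and satisfy the condition in \eqref{oldU}. So we may replace $\varphi_B$ by $\varphi$. Consider a configuration with $a_x\le k_{i_x}$, $\tau(0,-1)=\tau(-1,0)=0$ and $\tau(0,0)\le l_3$. By Lemma \ref{eps}, $\ve_1+\ve_2\le m$. The first sum counts it once for each integer $j$ in the intersection of the non-empty intervals $[m-l_2,l_1]$ and $[\ve_1,m-\ve_2]$. The second sum counts it once for each pair $j,j+1$ in this intersection. The difference is $1$ if the intervals meet, and $0$ otherwise. They meet exactly when $\ve_1\le l_1$ and $\ve_2\le l_2$. Now apply Proposition \ref{UV}.

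(ii) For $p<j\le l_3$ we have $l_1+l_2-j<k_1\le k_2$. For such parameters the third recursion of \cite[Theorem 3.10]{FFJMM} reads
$$
\varphi_{l_1,l_2,j}=\varphi_{l_1,l_2,j-1}+(q^{-1}z_1z_2)^j\psi_{l_1-j,l_2-j,l_1+l_2-2j},\qquad\varphi_{l_1,l_2,-1}=0 .
$$
Sum over $j$ and use \eqref{oldU}, \eqref{oldV}.

(iii) The statement about the triples is immediate from the definition of $P_V$. A configuration $R$ with $\tau(0,0)=0$ has $n_1^-\ge0$. By (C3), such configurations are in bijection with the pairs $(j,R')$ such that $j\ge0$, $n_1^-(R')\ge1$ and $\tau'(0,0)=0$. Here $\tau'=\tau_{R'}$, and
$$
R=(f^-_{1,0})^jR',\qquad\tau(\xi)=\tau'(\xi)+j\xi_1\quad(\xi_1\ge0).
$$
By Lemma \ref{eps}, the conditions on $R'$ are equivalent to $\tau'(1,-1)=\tau'(0,0)=0$. In particular $\tau(1,-1)=j$. Relation \eqref{Pl} at $(0,0)$ gives
$$
j+\tau(-1,1)=\max\bigl(j+\tau'(1,0),\ \tau'(0,1)\bigr).
$$
So the three inequalities of \eqref{condV} are equivalent to
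$$
j\le l_1,\qquad\tau'(0,1)\le l_2+j,\qquad\tau'(1,0)\le\min(l_2,l_3-j).
$$

The lengths in color $2$ are the same in $R$ and $R'$. Let $c_n$, $c_n'$ be the second differences of $\tau(\,\cdot\,,-\infty)$ and $\tau'(\,\cdot\,,-\infty)$. Then $c'_n=0$ for $n\le0$, and $c_n=c'_n+j\delta_{n,0}$. Moreover $c_1'=\tau'(2,-\infty)=\tau'(2,-1)$, by Lemma \ref{eps} applied to the shift $R''$ of $R'$ by $(-1,0)$. By Proposition \ref{levelprop}(ii), the lengths in color $1$ are at most $k_1$ in $R$ if and only if this is so in $R'$ and $\tau'(2,-1)\le k_1-j$.

Since $\tau_{R''}(r,s)=\tau'(r+1,s)$, the conditions obtained say that $R''$ has $a_x\le k_{i_x}$ and satisfies \eqref{condU} for the triple $(k_1-j,\ l_2+j,\ \min(l_2,l_3-j))$. As $\ve_2\le k_2$, we may replace $l_2+j$ by $\min(k_2,l_2+j)$. Passing from $R''$ to $R'$ replaces $z_1$ by $qz_1$, and passing from $R'$ to $R$ multiplies by $z_1^j$. The formula follows.
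\end{proof}

\end{document}
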